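# Casorati Determinants with Arbitrary Steps and a Discrete Painlevé III Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casorati determinants of discrete Bessel functions are studied in which the argument advances by $k$ from row to row and by $l$ from column to column. For $l=1$ and every $k$, they are shown to solve an explicit equation of order $2\lceil k/2\rceil$, which is the discrete Painlevé III equation when $k=2$. These solutions are extended to a family of codimension one, and also to determinants of non-integer size. For generic parameters we prove that the order $2\lceil k/2\rceil$ cannot be lowered, and that $(1,1)$, $(2,1)$ and $(1,2)$ are the only steps which lead to an equation of second order.

## 1. Introduction

The discrete Painlevé III equation (dP$_{\rm III}$),
$$
w_{n+1}w_{n-1}=\frac{\alpha w_n^2+\beta q^{2n}w_n+\gamma q^{4n}}{w_n^2+\delta w_n+\alpha},\tag{1.1}
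$$
was found by singularity confinement [1]. Kajiwara, Ohta and Satsuma [2] showed that, for special parameters, it is solved by ratios of the $N\times N$ determinants $\det\big(J_\nu(n+2i+j)\big)$, where $J_\nu(n)$ is a discrete Bessel function. The same unequal steps had appeared for the discrete Painlevé II equation [3]. The paper [2] leaves open whether this asymmetry is essential.

Equation (1.1) is now known to be a specialization of the $q$-Painlevé VI equation [4], whose Casorati determinant solutions were obtained by Sakai [5]. Determinants of $q$-Bessel functions with equal steps solve another $q$-Painlevé III equation [6]. Kajiwara, Nakazono and Tsuda [7] explained the step two by projective reduction, in which the time evolution is half of a translation in an affine Weyl group (see also [8]). This shows how the asymmetry arises for a given equation. It does not tell us what determinants with other steps solve, or whether some other shape could also give an equation of second order.

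Equations of higher order are available as periodic reductions of lattice equations of KdV type [9–11], and such reductions include the $q$-Garnier system [12]. Nagao and Yamada [13] constructed solutions of that system in terms of $q$-Lauricella and generalized $q$-hypergeometric functions. A Casorati determinant solution of a higher order discrete Painlevé II equation is given in [14].

In this paper, we start from the determinants $\det\big(J_\nu(n+ki+lj)\big)$ and ask which equations they satisfy. For $l=1$ we find the equation for every $k$ and determine its minimal order. The result of [2] is the case $k=2$. For $k,l\ge2$ we prove a lower bound on the order, which excludes second order equations. Thus the shape found in [2] is the only asymmetric one that gives an equation of second order.

Our equations are periodic reductions of the lattice modified KdV equation, and we claim no novelty for this way of producing equations and Lax pairs. The use of Plücker relations follows [2]. To our knowledge, the solutions for $k\ge3$ and the determination of the order are new.

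In section 2, we state the equations and the results. They are proved in section 3. Section 4 treats the Lax pair and the continuous limit, and section 5 contains concluding remarks.

## 2. Solutions of the dP$_{\rm III}$ Hierarchy

Fix an integer $k\ge1$ and nonzero constants $q,c,\Lambda,\xi_0$. Put $\xi_n=\xi_0q^n$, $Q=q^2$ and
$$
A_n(y)=c\,\frac{y-\Lambda\xi_n}{1+\Lambda\xi_ny},\qquad B_n(y)=c\,\frac{y-\xi_n}{1+\xi_ny}.
$$
The $k$-th member of the hierarchy is the system
$$
\frac{u_{n+1}}{v_n}=A_n\!\left(\frac{u_n}{v_{n+1}}\right),\qquad
\frac{u_{n+1}}{v_{n+k}}=B_n\!\left(\frac{u_n}{v_{n+k+1}}\right).\tag{2.1}
$$
Given $(u_n,v_n,\dots,v_{n+k})$, the first equation determines $u_{n+1}$ and the second determines $v_{n+k+1}$. This map is birational when $(1+\xi_n^2)(1+\Lambda^2\xi_n^2)\ne0$.

The system is invariant under a common scaling of $u$ and $v$. For even $k$ it is also invariant under $v_n\to s^{(-1)^n}v_n$, $u_n\to s^{-(-1)^n}u_n$. Modulo these scalings its order is $2\lceil k/2\rceil$.

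For even $k=2p$, the system is a single equation for $y_n=u_n/v_{n+1}$. Write $A_n$ for $A_n(y_n)$. By the first equation of (2.1), the product
$$
G_m(n)=\frac{y_{n-m}\,y_{n-m+2}\cdots y_{n+m}}{A_{n-m+1}A_{n-m+3}\cdots A_{n+m-1}}
$$
telescopes to $u_{n-m}/v_{n+m+1}$. The second equation therefore becomes
$$
G_p(n)=\frac{G_{p-1}(n)+c\,\xi_{n-p}}{c-\xi_{n-p}\,G_{p-1}(n)}.\tag{2.2}
$$
For $k=2$, we put $w_n=K\xi_ny_n$ with a constant $K$ and get
$$
w_{n+1}w_{n-1}=-\frac{cqK^2}{\Lambda}\,
\frac{(w_n-\Lambda K\xi_n^2)(w_n+cK\xi_n^2/q)}{(w_n+K/\Lambda)(w_n-cqK)}.\tag{2.3}
$$
This is eq.(1.1), with arbitrary parameters subject to $\alpha\gamma\neq0$. For $k=4$ we get
$$
\frac{y_{n-2}\,y_n\,y_{n+2}}{A_{n-1}A_{n+1}}=\frac{y_{n-1}y_{n+1}+c\,\xi_{n-2}A_n}{cA_n-\xi_{n-2}\,y_{n-1}y_{n+1}}.
$$

We now introduce the determinants. Let $\rho\neq0$, and let $\mu_n$ be any nowhere vanishing sequence of period $k$. Let $f,g$ solve
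$$
f(n+1)=\rho\,\big(f(n)+\xi_ng(n)\big),\qquad
g(n+1)=\rho c\,\frac{\mu_n}{\mu_{n+2}}\big(g(n)-\xi_nf(n)\big).\tag{2.4}
$$
For an integer $l\ge1$, we put $\tau_0=\sigma_0=1$ and
$$
\tau_N(n)=\det\big(f(n+ki+lj)\big)_{i,j=0}^{N-1},\qquad
\sigma_N(n)=\det\big(g(n+ki+lj)\big)_{i,j=0}^{N-1}.\tag{2.5}
$$

**Theorem 1.** *Let $l=1$ and $N\ge0$. Wherever the determinants involved do not vanish,*
$$
u_n=\mu_{n+N+1}\frac{\sigma_{N+1}(n)}{\tau_{N+1}(n)},\qquad v_n=\mu_{n+N}\frac{\sigma_N(n)}{\tau_N(n)}\tag{2.6}
$$
*solve eq.(2.1) with $\Lambda=q^{kN}$.*

We call $\mu_n=1$, $\rho=q^\nu$, $c=q^{-2\nu-1}$ the *Bessel case*. With $\xi_0=1-q$, eq.(2.4) then consists of the contiguity relations of [2] for the discrete Bessel functions of degrees $\nu$ and $\nu+1$. The dependent variable used in [2] is
$$
w_n=\frac{\tau_{N+1}(n+1)\,\sigma_N(n)}{\tau_{N+1}(n)\,\sigma_N(n+1)}-q^{\nu+N}.\tag{2.7}
$$
We shall see that $w_n=q^{\nu+(k+1)N}\xi_ny_n$ when $l=1$. For $k=2$, Theorem 1 and eq.(2.3) thus give the result of [2].

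For larger $k$, the periodic coefficients supply further free constants. They make the solutions as numerous, relative to the order, as the Riccati solutions of a second order equation.

**Theorem 2.** *Let $q,c,\xi_0$ be algebraically independent over $\mathbb Q$. For each $N\geq0$, the initial values $(u_0,v_0,\dots,v_k)$ of the solutions (2.6) are Zariski dense in an irreducible hypersurface of $\mathbb C^{k+2}$. Modulo scalings, these solutions depend on $2\lceil k/2\rceil-1$ constants.*

From now on, unless Theorem 2 is concerned, we assume $0<|q|<1$. For $q^{2\nu}\notin Q^{\mathbb Z}$, comparison of coefficients shows that the Bessel case of eq.(2.4) has the solution
$$
f(n)=J_\nu(n)=q^{\nu n}\sum_{r\ge0}\frac{(-\xi_n^2)^r}{(Q;Q)_r\,(q^{2\nu}Q;Q)_r},\qquad
g(n)=\frac{\xi_0\,J_{\nu+1}(n)}{1-q^{2\nu}Q}.\tag{2.8}
$$
Here $(x;Q)_r=\prod_{s=0}^{r-1}(1-xQ^s)$, and the series converges for $|\xi_n|<1$.

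The determinants of these functions can be interpolated in their size. Let $\phi(t)=(1-t^k)(1-t^l)/(1-t)$, which is a polynomial, and define
$$
Z(X;L,b)=\sum_{\lambda}\ \prod_{(i,j)\in\lambda}
\frac{-X\,Q^{(k+l)(i-1)}\,\phi(LQ^{j-i})}{(1-bQ^{j-i})(1-Q^{kh_{ij}})(1-Q^{lh_{ij}})}.\tag{2.9}
$$
The sum is over all partitions $\lambda$, and $h_{ij}$ is the hook length of the cell $(i,j)$.

**Theorem 3.** *Let $l=1$, and let $c,\Lambda$ be any nonzero numbers. Choose $M$ with $M^k=\Lambda$, put $L=M^2$ and $b=M^2/(qc)$, and assume $b\notin Q^{\mathbb Z}$. Then $Z$ converges near $X=0$, and for all large $n$ the sequences*
$$
u_n=\frac{M^{n+k+1}\xi_n}{1-Qb}\,\frac{Z(\xi_n^2;QL,Q^2b)}{Z(\xi_n^2;QL,Qb)},\qquad
v_n=M^n\,\frac{Z(\xi_n^2;L,Qb)}{Z(\xi_n^2;L,b)}\tag{2.10}
$$
*solve eq.(2.1). For $M=q^N$ and $c=q^{-2\nu-1}$, this is the solution (2.6) with entries (2.8), up to a common constant factor.*

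The series (2.9) is a hypergeometric $\tau$ function in the sense of Orlov and Scherbin [15]. For $k=2$, series solutions at the origin are already known from the theory of the $q$-Painlevé VI equation [16, 17].

We finally ask whether an equation of lower order, or a different pair of steps, would do. For a single $N$ the question is empty. Indeed, $w_n$ is rational in $\xi_n$ and $g(n)/f(n)$, so it satisfies a first order algebraic recurrence whose degree depends on $N$. The point of an equation like (1.1) is that its degree is the same for all $N$.

Take the entries (2.8), and define $w_n$ by eqs.(2.5) and (2.7) for arbitrary $k,l$. Let $r(k,l)$ be the least $r$ with the following property: there is a number $D$ such that, for infinitely many $N$, some nonzero complex polynomial $E_N$ of degree at most $D$ satisfies
$$
E_N(q^n,w_n,w_{n+1},\dots,w_{n+r})=0\quad\text{for all large } n.\tag{2.11}
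$$
The coefficients of $E_N$ may depend on $N$ in any way. We put $r(k,l)=\infty$ if there is no such $r$.

**Theorem 4.** *Let $q$ and $q^{\nu}$ be algebraically independent over $\mathbb Q$. Then*
$$
r(k,1)=r(1,k)=2\lceil k/2\rceil,\qquad
r(k,l)\ge k+l-\gcd(k,l)+1\quad(k,l\ge2).
$$
*In particular, $r(k,l)\le2$ if and only if $(k,l)$ is $(1,1)$, $(2,1)$ or $(1,2)$.*

The hypothesis holds for almost all $(q,\nu)$.

## 3. Derivation of Results

We first derive bilinear equations and deduce Theorem 1. We then expand the determinants in partitions, which gives Theorem 3 and is also used for Theorems 2 and 4.

### 3.1 Bilinear Difference Equations

Let $l=1$. It is convenient to write the linear equations symmetrically as
$$
f(n+1)=\rho_n\big(f(n)+\xi_ng(n)\big),\qquad g(n+1)=\tilde\rho_n\big(g(n)-\xi_nf(n)\big),
$$
where $\rho_n,\tilde\rho_n$ are nonzero and have period $k$. We claim that
$$
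\tau_{N+1}(n)\,\sigma_N(n+d+1)-\frac{\tau_{N+1}(n+1)\,\sigma_N(n+d)}{q^N\rho_{n+N}}=-\eta\,\sigma_{N+1}(n)\,\tau_N(n+d+1),\tag{3.1}
$$
$$
\sigma_{N+1}(n)\,\tau_N(n+d+1)-\frac{\sigma_{N+1}(n+1)\,\tau_N(n+d)}{q^N\tilde\rho_{n+N}}=\eta\,\tau_{N+1}(n)\,\sigma_N(n+d+1)\tag{3.2}
$$
hold for both of the choices
$$
(d,\eta)=(0,\,q^{kN}\xi_n),\qquad (d,\eta)=(k,\,\xi_n).\tag{3.3}
$$
The substitution $(f,g,\rho,\tilde\rho,\xi)\to(g,f,\tilde\rho,\rho,-\xi)$ exchanges eqs.(3.1) and (3.2), so it suffices to prove the first. For $N=0$ it is the linear equation for $f$. Let $N\ge1$.

**(1) Difference Formulas**

Let $\mathbf f_j$ and $\mathbf g_j$ be the columns with entries $f(n+j+ki)$ and $g(n+j+ki)$, $0\le i\le N$. Put
$$
P={\rm diag}(1,q^k,\dots,q^{kN}),\qquad \mathbf h_j=P\mathbf g_j,\qquad a_j=\rho_{n+j}\xi_{n+j}.
$$
Since $\rho_n$ has period $k$, we have $\mathbf f_{j+1}=\rho_{n+j}\mathbf f_j+a_j\mathbf h_j$. Column operations then give
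$$
|\mathbf f_s,\mathbf f_{s+1},\dots,\mathbf f_{s+t}|=a_s\cdots a_{s+t-1}\,|\mathbf f_s,\mathbf h_s,\dots,\mathbf h_{s+t-1}|\tag{3.4}
$$
for any choice of $t+1$ rows.

Write $[\mathbf x,\mathbf y]=|\mathbf x,\mathbf h_1,\dots,\mathbf h_{N-1},\mathbf y|$ and $\Pi=a_1\cdots a_{N-1}$. From eq.(3.4) and $\mathbf f_1=\rho_n\mathbf f_0+a_0\mathbf h_0$, we obtain
$$
[\mathbf f_1,\mathbf h_0]=\frac{(-1)^{N-1}\tau_{N+1}(n)}{\xi_n\Pi},\qquad
[\mathbf f_1,\mathbf h_N]=\frac{\tau_{N+1}(n+1)}{a_N\Pi},\qquad
[\mathbf h_0,\mathbf h_N]=\det P\cdot\sigma_{N+1}(n).
$$

For $d=0$, let $\mathbf e$ be the last unit vector and put $C=q^{-kN}\det P$. For $d=k$, let $\mathbf e$ be $(-1)^N$ times the first unit vector and put $C=\det P$. Expansion along $\mathbf e$ removes the last or the first row, respectively. In both cases,
$$
[\mathbf h_0,\mathbf e]=C\sigma_N(n+d),\qquad
[\mathbf h_N,\mathbf e]=(-1)^{N-1}C\sigma_N(n+d+1),\qquad
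[\mathbf f_1,\mathbf e]=\frac{\tau_N(n+d+1)}{\Pi}.
$$

**(2) Bilinear Identities**

We insert these six values into the Plücker relation
$$
[\mathbf f_1,\mathbf h_0][\mathbf h_N,\mathbf e]-[\mathbf f_1,\mathbf h_N][\mathbf h_0,\mathbf e]+[\mathbf f_1,\mathbf e][\mathbf h_0,\mathbf h_N]=0
$$
and multiply by $\xi_n\Pi/C$. Since $\xi_n/a_N=1/(q^N\rho_{n+N})$ and $\xi_n\det P/C=\eta$, the result is eq.(3.1).

### 3.2 Derivation of the Hierarchy from Bilinear Difference Equations

We take $\rho_n=\rho$ and $\tilde\rho_n=\rho c\,\mu_n/\mu_{n+2}$. By the periodicity of $\mu$,
$$
z:=\frac{u_n}{v_{n+d+1}}=\frac{\sigma_{N+1}(n)\,\tau_N(n+d+1)}{\tau_{N+1}(n)\,\sigma_N(n+d+1)}.
$$
Dividing eqs.(3.1) and (3.2) by $\tau_{N+1}(n)\sigma_N(n+d+1)$, we get
$$
1+\eta z=\frac{\tau_{N+1}(n+1)\,\sigma_N(n+d)}{q^N\rho\,\tau_{N+1}(n)\,\sigma_N(n+d+1)},\qquad
z-\eta=\frac{\sigma_{N+1}(n+1)\,\tau_N(n+d)}{q^N\tilde\rho_{n+N}\,\tau_{N+1}(n)\,\sigma_N(n+d+1)}.\tag{3.5}
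$$
Their quotient is
$$
c\,\frac{z-\eta}{1+\eta z}=\frac{u_{n+1}}{v_{n+d}}.
$$
The two choices (3.3) give the two equations (2.1). This proves Theorem 1. In the Bessel case, the first equation of (3.5) with $d=0$ also gives $w_n=q^{\nu+(k+1)N}\xi_ny_n$.

### 3.3 Expansion in Partitions

Let $k,l$ be arbitrary, and put $a=q^{2\nu}$ and $X=\xi_n^2$. Let $j_r$ be the coefficient of $X^r$ in the sum in eq.(2.8). Then
$$
J_\nu(n+ki+lj)=q^{\nu(n+ki+lj)}\sum_{r\ge0}j_rX^r\,Q^{kir}\,Q^{ljr}.
$$
We apply the Cauchy–Binet formula, and label the summation indices by $r_s=\lambda_s+N-s$, where $\lambda$ has at most $N$ rows. Relative to the term of the empty partition, the term of $\lambda$ is
$$
s_\lambda(1,Q^k,\dots,Q^{k(N-1)})\;s_\lambda(1,Q^l,\dots,Q^{l(N-1)})
\prod_{(i,j)\in\lambda}\frac{-X}{(1-Q^{N+j-i})(1-aQ^{N+j-i})},
$$
where $s_\lambda$ is the Schur polynomial. We use the hook-content formula [18, Ch. I, §3, Ex. 1],
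$$
s_\lambda(1,t,\dots,t^{N-1})=\prod_{(i,j)\in\lambda}t^{i-1}\,\frac{1-t^{N+j-i}}{1-t^{h_{ij}}}.
$$
It turns the above term into the summand of eq.(2.9) at $L=Q^N$, $b=aQ^N$. Partitions with more than $N$ rows do not contribute to eq.(2.9), because $\phi(1)=0$. Hence
$$
\tau_N(n)=\Delta_N\,q^{\nu Nn+\nu(k+l)N(N-1)/2}\,j_0\cdots j_{N-1}\,X^{N(N-1)/2}\,Z(X;Q^N,aQ^N),\tag{3.6}
$$
where $\Delta_N=\prod_{0\le r<s<N}(Q^{ks}-Q^{kr})(Q^{ls}-Q^{lr})\neq0$.

Replacing $\nu$ by $\nu+1$ multiplies $j_r$ by $(1-aQ)/(1-aQ^{r+1})$. Therefore
$$
\frac{\sigma_N(n)}{\tau_N(n)}=\frac{\xi_n^N\,q^{(k+l)N(N-1)/2}}{(aQ;Q)_N}\,
\frac{Z(X;Q^N,aQ^{N+1})}{Z(X;Q^N,aQ^N)}.\tag{3.7}
$$

We now prove Theorem 3. Let $l=1$, so that $\phi(t)=1-t^k$. For each cell,
$$
\big|Q^{(k+1)(i-1)}\phi(LQ^{j-i})\big|\le1+|L|^k.
$$
The denominators in eq.(2.9) are bounded away from zero, since $b\notin Q^{\mathbb Z}$. There are at most $2^m$ partitions of $m$, so $Z$ converges near $X=0$.

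For $M=q^N$ and $b=aQ^N$, eq.(3.7) shows that eqs.(2.6) and (2.10) agree up to a common constant factor. For general $(M,b)$, we put $\Lambda=M^k$ and $c=M^2/(qb)$. We substitute eq.(2.10) into
$$
u_{n+1}(v_{n+d+1}+\eta u_n)-c\,v_{n+d}(u_n-\eta v_{n+d+1}),\qquad (d,\eta)=(0,\Lambda\xi_n),\ (k,\xi_n),
$$
divide by $M^{2n}$, and expand in powers of $\xi_n$. Each coefficient is a rational function of $(M,b)$, regular for $Mb\neq0$ and $b\notin Q^{\mathbb Z}$. By Theorem 1, it vanishes at $(q^N,aQ^N)$ for all $N\ge0$ and all nonzero $a\notin Q^{\mathbb Z}$. These points are Zariski dense, so the coefficient vanishes identically. This proves Theorem 3.

### 3.4 Number of Free Constants

We prove Theorem 2. The constant $\rho$ cancels in eq.(2.6), so we put $\rho=1$. The solutions depend rationally on the $k+1$ parameters
$$
\mu_0,\dots,\mu_{k-1},\qquad g(0)/f(0).
$$
By eqs.(3.6) and (3.7) with small $\xi_0$, none of the determinants vanishes identically as a function of these parameters and of $q,c,\xi_0$. By algebraic independence, the same is true for our fixed $q,c,\xi_0$. Thus the set $\Omega$ of parameters for which all determinants are nonzero is the complement of countably many hypersurfaces.

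Put $V_m(n)=\mu_{n+m}\sigma_m(n)/\tau_m(n)$. On $\Omega$, the initial values of eq.(2.6) determine the sequence $V_N$, and also $V_{N+1}$. The sequences $V_0(n)=\mu_n$ and $V_1(n)=\mu_{n+1}g(n)/f(n)$ determine the parameters. We show that, for $m\ge1$, the sequence $U=V_m$ leaves at most two possibilities for $V=V_{m-1}$.

The pair $(U,V)$ solves eq.(2.1) with $\Lambda=q^{k(m-1)}$. Put $\eta=q^{k(m-1)}\xi_n$ and $\eta'=\xi_{n-k}$. We eliminate $V(n)$ between the first equation at $n$ and the second at $n-k$. Then $x=V(n+1)$ satisfies
$$
U(n+1)\big(x+\eta U(n)\big)\big(U(n-k)-\eta'x\big)
=U(n-k+1)\big(x+\eta'U(n-k)\big)\big(U(n)-\eta x\big).
$$
If this held identically in $x$, the coefficients of $x^2$ and $x^0$ would give
$$
\eta'U(n+1)=\eta\,U(n-k+1),\qquad \eta\,U(n+1)=\eta'U(n-k+1).
$$
This is impossible, because $(\eta/\eta')^2=q^{2km}\ne1$. Hence $V(n+1)$ has at most two possible values. One value of $V$ determines all the others through the first equation of (2.1).

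It follows that the map from $\Omega$ to the initial values has at most $2^N$ points in each fibre. If its image had dimension less than $k+1$, a fibre through a point of $\Omega$ would contain an irreducible curve through that point. Such a curve has uncountably many points in $\Omega$, which is a contradiction. The closure of the image is therefore an irreducible hypersurface.

The scalings of eq.(2.1) are realized by $\mu_n\to s\mu_n$ and, for even $k$, by $\mu_n\to s^{(-1)^n}\mu_n$. This gives the last statement of Theorem 2.

### 3.5 Order of the Equations

We prove Theorem 4. Transposition gives $r(k,l)=r(l,k)$, so we consider the two cases $l=1$ and $k,l\ge2$.

**(1) Upper Bound for $l=1$**

Recall that $w_n$ is a nonzero constant times $\xi_ny_n$. For even $k$, eq.(2.2) gives $r(k,1)\le k$.

For any $k$, the $k+3$ quantities $\xi_n,y_n,\dots,y_{n+k+1}$ are rational functions of the $k+2$ variables
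$$
\xi_n,\quad u_n/v_n,\quad v_{n+1}/v_n,\ \dots,\ v_{n+k}/v_n,
$$
with degrees bounded independently of $\Lambda$. The number of their monomials of degree at most $D$ grows like $D^{k+3}$. After clearing denominators, these monomials lie in a space of dimension $O(D^{k+2})$. So they satisfy a linear relation for some $D$ depending only on $k$.

For large $n$, each step of eq.(2.1) is regular along our solution, and the relation holds there. Hence $r(k,1)\le k+1$. Together, the two bounds give $r(k,1)\le2\lceil k/2\rceil$.

**(2) Passage to a Power Series**

Define
$$
W(X)=\frac{Z(QX;QL,Qb)\,Z(X;L,Qb)}{Z(X;QL,Qb)\,Z(QX;L,Qb)},\qquad
Y(X)=\frac{Z(X;QL,Q^2b)\,Z(QX;L,b)}{Z(X;QL,Qb)\,Z(QX;L,Qb)}.
$$
At $L=Q^N$, $b=aQ^N$ and $X=\xi_n^2$, eqs.(3.6) and (3.7) give
$$
w_n=q^{\nu+N}\big(W(X)-1\big).
$$
For $l=1$, eq.(2.10) also gives
$$
w_n=\frac{q^{\nu+N}L^k}{1-Qb}\,X\,Y(X).
$$
We put $F=Y$ if $l=1$, and $F=W$ if $k,l\ge2$.

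Suppose that eq.(2.11) holds for infinitely many $N$. Its left-hand side is analytic in $\xi_n$ near $0$, so it vanishes identically in $\xi_n$. We separate the even and odd parts in $\xi_n$. It follows that, for these $N$, the monomials of degree at most $2D$ in
$$
X,\ F(X),\ F(QX),\ \dots,\ F(Q^rX)
$$
are linearly dependent over $\mathbb C$.

Consider the matrix of the Taylor coefficients of these monomials, with $b=aL$. Each maximal minor is a rational function of $(Q,L,a)$ with rational coefficients. At our values of $Q$ and $a$, it vanishes for infinitely many $L$. Since these values are algebraically independent, the minor vanishes identically.

From here on, $Q,L,b$ are indeterminates. Let $R=\mathbb C[Q^{\pm1},L^{\pm1},b^{\pm1}]$, and let $\mathbb K$ be its field of fractions. We have shown that $F=\sum_mF_mX^m\in\mathbb K[[X]]$ satisfies
$$
E\big(X,F(X),\dots,F(Q^rX)\big)=0\tag{3.8}
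$$
for some nonzero $E\in R[X,T_0,\dots,T_r]$.

**(3) Poles of the Coefficients and the Order**

We call $\theta\in\mathbb K$ a *resonance* of $F$ if there is a sequence of pairs $(m,\pi)$, with $m\to\infty$ and with pairwise non-associate primes $\pi$ of $R$, such that

- $F_0,\dots,F_{m-1}$ are regular along $\pi$;
- $F_m$ has a pole along $\pi$;
- $Q^m-\theta$ vanishes along $\pi$.

**Lemma.** *A series satisfying eq.(3.8) has at most $r$ resonances.*

The proof uses the indicial polynomial of a nonlinear equation. This is a classical tool for studying the denominators of series solutions [19], and it was used to bound the rank of their exponents in [20].

*Proof.* Choose $E$ of least total degree in $T_0,\dots,T_r$. Let $E_j(X)$ be the series obtained by evaluating $\partial E/\partial T_j$ at $F$. By minimality, these series are not all zero. Let $s$ be their least order in $X$, and let $I_j$ be the coefficient of $X^s$ in $E_j$. Then $I(t)=\sum_jI_jt^j$ is a nonzero polynomial of degree at most $r$, with coefficients in $R[F_0,\dots,F_s]$.

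For $m>s$, write $F=F_{<m}+H$ with $H=F_mX^m+O(X^{m+1})$. Taylor's formula gives
$$
E\big(X,F_{<m}(X),\dots,F_{<m}(Q^rX)\big)=-\sum_jE_j(X)\,H(Q^jX)+O(X^{2m}).
$$
Comparing the coefficients of $X^{m+s}$, we find
$$
I(Q^m)\,F_m\in R[F_0,\dots,F_{m-1}].
$$
Let $(m,\pi)$ be a pair attached to a resonance $\theta$, with $m>s$. The right-hand side is regular along $\pi$ and $F_m$ is not. Hence $I(Q^m)$ vanishes along $\pi$, and so does $I(\theta)$. A nonzero element of $\mathbb K$ vanishes along only finitely many primes, so $I(\theta)=0$. ∎

**(4) Counting the Resonances**

Let $z_m(L,b)$ be the coefficient of $X^m$ in $Z$, and let $m\ge2$. Up to a polynomial in $Q$ and in the $z_j$ with $j<m$ (with the same shifted arguments), $F_m$ equals
$$
z_m(QL,Q^2b)-z_m(QL,Qb)+Q^m\big(z_m(L,b)-z_m(L,Qb)\big)\qquad(F=Y),
$$
$$
(Q^m-1)\big(z_m(QL,Qb)-z_m(L,Qb)\big)\qquad(F=W).
$$
In a partition of $m$ we have $|j-i|\le m-1$. The values $m-1$ and $1-m$ are attained only by the single row and the single column, respectively. So the factors $1-bQ^e$ in the denominators of $F_m$ have $e_-\le e\le e_+$, where
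$$
(e_-,e_+)=(1-m,\ m+1)\quad(F=Y),\qquad (e_-,e_+)=(2-m,\ m)\quad(F=W).
$$
Neither extreme value occurs in $F_0,\dots,F_{m-1}$.

The part of $F_m$ which contains the factor with $e=e_+$ comes from the single row. It equals
$$
\frac{(-1)^m\,S_+}{(Q^k;Q^k)_m\,(Q^l;Q^l)_m\,\prod_{e=e_+-m+1}^{e_+}(1-bQ^e)},\tag{3.9}
$$
where
$$
S_+=\prod_{t=1}^{m}\phi(LQ^t)\quad(F=Y),\qquad
S_+=(Q^m-1)\big(\phi(LQ^m)-\phi(L)\big)\prod_{t=1}^{m-1}\phi(LQ^t)\quad(F=W).
$$
The part which contains the factor with $e=e_-$ comes from the single column. It has the same form, with the product over $e_-\le e\le e_-+m-1$. Up to a power of $Q$, its numerator is
$$
S_-=\prod_{t=0}^{m-1}\phi(LQ^{-t})\quad(F=Y),\qquad
S_-=(Q^m-1)\big(\phi(LQ)-\phi(LQ^{1-m})\big)\prod_{t=0}^{m-2}\phi(LQ^{-t})\quad(F=W).
$$

**A. Poles in $b$.** The numerators $S_\pm$ are nonzero and do not involve $b$. Hence $F_m$ has poles along the primes $1-bQ^{e_\pm}$, while the earlier coefficients are regular there. Reducing $Q^m$ along these primes, we obtain two resonances:
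$$
(Qb)^{-1},\ Qb\quad(F=Y),\qquad\qquad b^{-1},\ Q^2b\quad(F=W).
$$

**B. Poles at roots of unity.** Let $\omega$ satisfy $\omega^k=1$ or $\omega^l=1$, and let $o$ be its order. Assume $o\ge3$ if $F=Y$, and $o\ge2$ if $F=W$. We show that $\omega$ is a resonance.

Let $m>kl$ be a prime. Choose $m'$ with $mm'\equiv1 \pmod o$, and put $\zeta=\omega^{m'}\exp(2\pi\sqrt{-1}/m)$. Then $\zeta$ has order $om$ and $\zeta^m=\omega$. We take $\pi=Q-\zeta$.

For $0<h<m$, neither $\zeta^{kh}$ nor $\zeta^{lh}$ equals $1$. So $F_0,\dots,F_{m-1}$ are regular along $\pi$.

Let $\kappa\in\{1,2\}$ be the order of the zero of $(1-Q^{km})(1-Q^{lm})$ at $Q=\zeta$. A partition of $m$ has at most one hook of length $m$. Therefore
$$
\Psi(L,b)=(Q-\zeta)^\kappa F_m\big|_{Q=\zeta}
$$
is a well-defined rational function. It remains to show that $\Psi\ne0$.

We have $e_+-e_-<om$ in both cases, so the numbers $\zeta^e$ with $e_-\le e\le e_+$ are distinct. Thus only the term (3.9) can give $\Psi$ a pole at $b=\zeta^{-e_+}$. It does so provided that $S_+|_{Q=\zeta}$ is a nonzero polynomial in $L$.

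For $F=Y$ this is clear. For $F=W$ we have $k,l\ge2$, so that $\phi(t)=1+t+O(t^2)$. Since $\omega\neq1$, it follows that $(\omega-1)\big(\phi(\omega L)-\phi(L)\big)\ne0$.

Hence $\Psi\neq0$, and $F_m$ has a pole along $\pi$. Letting $m$ run through the primes, we conclude that $\omega$ is a resonance.

**C. Conclusion.** For $l=1$, there are $2\lceil k/2\rceil-2$ roots of $\omega^k=1$ other than $\pm1$. For $k,l\ge2$, there are $k+l-\gcd(k,l)-1$ numbers $\omega\ne1$ with $\omega^k=1$ or $\omega^l=1$. We add the two resonances from A and apply the Lemma. This gives
$$
r(k,1)\ge2\lceil k/2\rceil,\qquad r(k,l)\ge k+l-\gcd(k,l)+1\ge3\quad(k,l\geq2).
$$
Together with the upper bound in (1), this proves Theorem 4.

## 4. Lax Pair and Continuous Limit

We record two facts which justify calling eq.(2.1) a dP$_{\rm III}$ hierarchy. Let $t$ be a spectral parameter, and put
$$
\mathcal L_n(v;t)=\begin{pmatrix}1&t\xi_n/v_{n+1}\\-ct\xi_nv_n&cv_n/v_{n+1}\end{pmatrix},\qquad
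\mathcal D(u,v;t)=\begin{pmatrix}1&-t/u\\ctv&-cv/u\end{pmatrix}.
$$
The two equations (2.1) are equivalent, respectively, to
$$
\mathcal D(u_{n+1},v_{n+1};t/\Lambda)\,\mathcal L_n(v;t)=\mathcal L_n(u;t)\,\mathcal D(u_n,v_n;t/\Lambda),
$$
$$
\mathcal D(u_{n+1},v_{n+k+1};t)\,\mathcal L_{n+k}(v;q^{-k}t)=\mathcal L_n(u;t)\,\mathcal D(u_n,v_{n+k};t).
$$
Indeed, the diagonal entries agree identically. Each off-diagonal entry of the first relation gives
$$
\Lambda\xi_n(u_nu_{n+1}+cv_nv_{n+1})=cu_nv_n-u_{n+1}v_{n+1},
$$
which is the first equation of (2.1). The second relation is treated in the same way.

Now define
$$
\mathcal A_n(t)=\big[\mathcal L_{n+k-1}(v;q^{-k}t)\cdots\mathcal L_n(v;q^{-k}t)\big]^{-1}\,
\mathcal D(u_n,v_{n+k};t)^{-1}\,\mathcal D(u_n,v_n;t/\Lambda).
$$
The two relations give
$$
\mathcal A_{n+1}(t)\,\mathcal L_n(v;t)=\mathcal L_n(v;q^{-k}t)\,\mathcal A_n(t).
$$
This is the compatibility condition of the $2\times2$ system
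$$
\Phi_n(q^{-k}t)=\mathcal A_n(t)\,\Phi_n(t),\qquad \Phi_{n+1}(t)=\mathcal L_n(v;t)\,\Phi_n(t).
$$

For the continuous limit, we take $l=1$ and $\xi_0=1-q$, fix $x=q^n$, and let $q\to1$ from below. Assume that $\nu$ is not an integer. The functions (2.8) then tend to $2^\nu\Gamma(\nu+1)$ times the ordinary Bessel functions of degrees $\nu$ and $\nu+1$. Taking successive differences of rows and of columns, we find
$$
\frac{\tau_N}{\big(k(q-1)^2\big)^{N(N-1)/2}}\ \longrightarrow\
\det\Big(\big(x\tfrac{d}{dx}\big)^{i+j}f\Big)_{i,j=0}^{N-1},
$$
where $f$ on the right denotes the limit function. The same holds for $\sigma_N$ and $g$.

The prefactors cancel in $y_n$, so its limit does not depend on $k$. For $k=2$, this limit is identified in [2] with the Bessel type solution of the third Painlevé equation. The determinant solutions of all members of the hierarchy thus discretize the same solutions of that equation.

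## 5. Concluding Remarks

We have shown that the Casorati determinants with steps $(k,1)$ solve the explicit equation (2.1) for every $k$, and that for generic $q$ and $\nu$ no equation of lower order holds uniformly in their size. The solutions of [2] are the second term of this sequence. The asymmetry of the determinant is therefore essential in a precise sense: the step fixes the order of the equation, and $2:1$ is the only asymmetric shape which keeps the order equal to two.

The proof also shows where the additional order comes from. Two dimensions come from poles in $b=q^{2\nu+2N}$ and are present for all steps. Each $k$-th root of unity other than $\pm1$ contributes one more. For $k=1$ and $k=2$ there is no such root.

Theorem 4 concerns the variable (2.7), and for $k,l\ge2$ it gives only a lower bound. We expect that $r(k,l)=\infty$ when $k,l\ge2$ are coprime, but we have not proved this. It would also be interesting to apply the Lemma of section 3.5 to the asymmetric determinants which solve other discrete Painlevé equations [3, 7].
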